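# The inviscid limit of the Benjamin–Ono–Burgers equation in $H^{1/2}$ by an elementary energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet proved that solutions of the Benjamin–Ono–Burgers equation converge in $C([0,T];H^{1/2})$ to the Benjamin–Ono solution as the viscosity vanishes, on the line and on the torus. His proof quotes unconditional well-posedness of the Benjamin–Ono equation, which was obtained with a gauge transform and Bourgain spaces. We give a short proof that assumes no result about that equation. One energy identity for the primitive of the difference of two solutions shows that the viscous solutions form a Cauchy family. The same identity gives unconditional uniqueness and an algebraic rate of convergence in $L^2$.

## 1. Introduction

Let $K=\mathbb R$ or $K=\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathcal H$ be the Hilbert transform, and let $D=\mathcal H\partial_x$, the Fourier multiplier with symbol $|\xi|$. For real-valued $u$, the Benjamin–Ono–Burgers equation $u_t+\mathcal Hu_{xx}-\varepsilon u_{xx}=uu_x$ reads

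$$
u_t=\partial_x\Big(-Du+\tfrac12u^2+\varepsilon u_x\Big). \tag{1}
$$

The case $\varepsilon=0$ is the Benjamin–Ono equation (BO). We write $\|\cdot\|_s$ for the norm of $H^s=H^s(K)$, defined with the weight $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

A *weak solution* on $[0,T]$ is a real function $u\in L^\infty(0,T;H^{1/2})$ that satisfies (1) in the sense of distributions. The equation gives $u_t\in L^\infty(0,T;H^{-3/2})$. After modification on a null set of times, $u$ is therefore bounded in $H^{1/2}$ on all of $[0,T]$ and continuous into $H^s$ for every $s<1/2$. In particular $u(0)$ is defined.

**Theorem.** *Let $u_0\in H^{1/2}(K)$ be real. For $\varepsilon>0$, let $u^\varepsilon\in C([0,\infty);H^{1/2})$ be the solution of (1) with datum $u_0$. Then BO has a solution $u\in C(\mathbb R;H^{1/2})$ with datum $u_0$, and for every $T>0$ the following hold.*

*(a) On $[0,T]$, and likewise on $[-T,0]$, $u$ is the only weak solution of BO with $u(0)=u_0$.*

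*(b) $u^\varepsilon\to u$ in $C([0,T];H^{1/2}(K))$ as $\varepsilon\to0$.*

*(c) There are $C,\gamma>0$, depending only on $T$ and $\|u_0\|_{1/2}$, such that*
$$\sup_{0\le t\le T}\|u^\varepsilon(t)-u(t)\|_{0}\le C\varepsilon^\gamma\qquad(0<\varepsilon\le1).$$

Parts (a) and (b) contain the main theorem of [14] at full strength.

### Previous results

Guo, Peng, Wang and Wang [5] proved the inviscid limit in $H^s(\mathbb R)$ for $s\ge1$, using short-time Bourgain spaces. Molinet [14] proved (b). He extracts a weak limit by compactness, identifies it by quoting (a), and obtains strong convergence from the conservation laws of BO.

The difficulty in that proof lies in the unconditional uniqueness statement (a). It is due to Burq and Planchon [1] on $\mathbb R$ and to Molinet and Pilod [10] on $\mathbb T$; the latter paper also treats $H^s(\mathbb R)$ for $s>1/4$. Both use Tao's gauge transform [12] and Bourgain spaces. Unconditional uniqueness was later extended by Kishimoto [9] to $s>1/6$ on $\mathbb T$, and by Mosincat and Pilod [15] to $s>3-\sqrt{33/4}$ on both domains. These proofs use the gauge transform and two rounds of normal form reductions.

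Molinet and Vento [11] obtained dissipative limits without a gauge transform, by combining energy estimates with dyadic decompositions in frequency and modulation. They treat well-posedness of BO at $s=1/2$ in an appendix, and note that their method does not give unconditional uniqueness there. Below the energy space, Chen, Guo and Han [2] proved a local inviscid limit for small data in a refinement of $H^s(\mathbb R)$, $s\ge0$, with an additional low-frequency condition. By complete integrability, the BO flow itself extends continuously to $H^s$ for all $s>-1/2$ [4, 8].

### What is new

Statements (a) and (b) are known. The contribution is their proof, through the stability estimate of Proposition 2. To my knowledge this estimate and the rate (c) are also new for general $H^{1/2}$ data.

The proof uses integration by parts, standard Sobolev inequalities and a scalar differential inequality. It needs no gauge transform, dispersive estimate, Bourgain space, Littlewood–Paley decomposition, Lax pair or Aubin–Lions argument. It is the same on $\mathbb R$ and on $\mathbb T$. Existence, uniqueness, continuity in time and conservation of energy for BO, all of which are quoted in [14], are proved along the way.

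The idea is as follows. Let $W$ be a primitive of the difference $u-v$ of two solutions, and let $Z$ be its positive-frequency part. The time derivative of $\frac12\|D^{1/2}W\|_0^2$ contains one term that loses a derivative. This term is cancelled exactly by the time derivative of $\frac12\operatorname{Re}\int(u+v)Z^2$. What remains loses only one logarithm, which a Gronwall argument can tolerate.

Several ingredients have antecedents. Cubic corrections of the energy are a standard substitute for normal forms; see Hunter, Ifrim, Tataru and Wong [6]. Ifrim and Tataru [7] studied the linearized BO equation in $H^{-1/2}$ by normal forms combined with dispersive estimates. The treatment of the logarithmic loss goes back to Yudovich [13]. Gérard and Grellier [3] used it in $H^{1/2}$ for the cubic Szegő equation, together with the time-reversal argument of Section 5. The final passage from weak to strong convergence by means of the energy is as in [14].

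## 2. Products

Spatial integrals are over $K$, and $\int fg$ also denotes the bilinear pairing of $H^{-s}$ with $H^s$. On $\mathbb T$, integrals over frequencies are sums. We use interpolation between $H^s$ norms and two standard inequalities:

$$
\|f\|_{L^4}^2\lesssim\|f\|_{1/4}^2\le\|f\|_0\|f\|_{1/2}, \tag{2}
$$

$$
\|fg\|_s\le C_{r,s}\|f\|_r\|g\|_s\qquad(r>\tfrac12,\ |s|\le r). \tag{3}
$$

Inequality (3) fails at $r=1/2$. The next lemma is a substitute.

**Lemma 1.** *There is an absolute constant $C$ such that, for $0<\theta\le s\le\frac12$,*
$$\|fg\|_{s-\theta}\le C\theta^{-1/2}\|f\|_{1/2}\|g\|_s .$$

*Proof.* By the Cauchy–Schwarz inequality in the convolution $\hat f*\hat g$, it suffices to prove
$$\sup_\xi\int\frac{\langle\xi\rangle^{2s-2\theta}}{\langle\xi-\eta\rangle\,\langle\eta\rangle^{2s}}\,d\eta\lesssim\frac1\theta .$$
Let $m$ be the smaller and $n$ the larger of $\langle\xi-\eta\rangle$ and $\langle\eta\rangle$. Then $\langle\xi\rangle\le2n$. Since $2s\le1$, the denominator is at least $mn^{2s}$. The integrand is therefore at most
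$$2m^{-1-2\theta}\le2\langle\eta\rangle^{-1-2\theta}+2\langle\xi-\eta\rangle^{-1-2\theta},$$
whose integral is $O(1/\theta)$. ∎

## 3. The stability estimate

**Proposition 2.** *Let $u$ and $v$ be weak solutions of (1) on $[0,T]$, with respective viscosities $\varepsilon,\delta\in[0,1]$. Suppose that $u(0)=v(0)$ and that $\|u(t)\|_{1/2},\|v(t)\|_{1/2}\le M$ on $[0,T]$. Then*
$$\sup_{0\le t\le T}\|u(t)-v(t)\|_0\le C(\varepsilon+\delta)^\gamma,$$
*where $C,\gamma>0$ depend only on $M$ and $T$.*

*Proof.* All constants in this proof depend only on $M$ and $T$.

**Step 1. The primitive.** Put
$$a=\tfrac12(u+v),\qquad b=\tfrac14(u^2+v^2),\qquad h=\varepsilon u_x-\delta v_x,\qquad k=\tfrac12(\varepsilon u_x+\delta v_x),$$
and define
$$W(t)=\int_0^t\big(-D(u-v)+a(u-v)+h\big)\,d\tau .$$
By (2), the integrand is bounded in $H^{-1/2}$, and hence so is $W$. By (1), $W_x=u-v$, which is bounded in $H^{1/2}$. Thus

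$$
\|W\|_{3/2}+\|W_t\|_{-1/2}\lesssim1,\qquad \|h\|_{-1/2}+\|k\|_{-1/2}\lesssim\varepsilon+\delta. \tag{4}
$$

Let $P_\pm$ be the projections onto the frequencies $\pm\xi>0$, and set $Z=P_+W$. Neither $Z$ nor $Z^2$ has negative frequencies, so $D$ acts on both as $-i\partial_x$. The equations for $W$, $Z$ and $a$ are

$$
\begin{aligned}
W_t&=-DW_x+aW_x+h,\\
Z_t&=iZ_{xx}+P_+(aW_x+h),\\
a_t&=-Da_x+(b+k)_x .
\end{aligned} \tag{5}
$$

Since $W$ is real, $W_x=2\operatorname{Re}Z_x$ and $DW=2\operatorname{Im}Z_x$. (On $\mathbb T$, both operators annihilate the mean of $W$.) Hence

$$
W_x\,DW=2\operatorname{Im}(Z_x^2). \tag{6}
$$

**Step 2. The modified energy.** Define
$$\mathcal N(t)=\frac12\int W(D+\Lambda)W-\operatorname{Re}\int aZ^2 .$$
By (2),
$$\Big|\int aZ^2\Big|\le\|a\|_0\|Z\|_{L^4}^2\le\tfrac14\|W\|_{1/2}^2+C_0\|W\|_0^2 .$$
Fix $\Lambda=1+2C_0$. Then

$$
\tfrac14\|W\|_{1/2}^2\le\mathcal N\lesssim\|W\|_{1/2}^2,\qquad\mathcal N(0)=0. \tag{7}
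$$

To differentiate $\mathcal N$ we use the following product rule. Suppose that
$$f\in L^\infty_tH^{1/2},\quad f_t\in L^\infty_tH^{-3/2},\quad g\in L^\infty_tH^{3/2},\quad g_t\in L^\infty_tH^{-1/2}.$$
Then $\int fg$ is Lipschitz in $t$, with derivative $\int f_tg+\int fg_t$. To see this, truncate both functions to $|\xi|\le L$, integrate the ordinary product rule in time, and let $L\to\infty$ by dominated convergence.

By (3) and (4), the rule applies to $(f,g)=((D+\Lambda)W,W)$ and to $(f,g)=(a,Z^2)$. Here $(Z^2)_t=2ZZ_t$ by (3), since $Z$ is Lipschitz into $H^{-1/2}$ and continuous into $H^1$. So $\mathcal N$ is Lipschitz, and the following identities hold for almost every $t$.

The operator $D\partial_x$ is skew-symmetric and commutes with $D+\Lambda$. Therefore (5) and (6) give

$$
\frac d{dt}\,\frac12\int W(D+\Lambda)W=2\operatorname{Im}\int aZ_x^2+\Lambda\int aWW_x+\int h\,(D+\Lambda)W. \tag{8}
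$$

In the derivative of $\int aZ^2$, the dispersive terms of (5) contribute
$$-\int(Da_x)Z^2+2i\int aZZ_{xx}=i\int a\big(2ZZ_{xx}-(Z^2)_{xx}\big)=-2i\int aZ_x^2 .$$
Adding the other terms and taking real parts, we get

$$
\frac d{dt}\operatorname{Re}\int aZ^2=2\operatorname{Im}\int aZ_x^2-2\operatorname{Re}\int(b+k)ZZ_x+2\operatorname{Re}\int aZ\,P_+(aW_x+h). \tag{9}
$$

When (9) is subtracted from (8), the terms containing $Z_x^2$ cancel. Using $\int f\,P_+g=\int(P_-f)\,g$, we obtain $\mathcal N'=Q+R$, where
$$
\begin{aligned}
Q&=\Lambda\int(aW)\,W_x+2\operatorname{Re}\int(bZ)\,Z_x-2\operatorname{Re}\int\big(aP_-(aZ)\big)\,W_x,\\
R&=\int h\,(D+\Lambda)W+2\operatorname{Re}\int k\,ZZ_x-2\operatorname{Re}\int h\,P_-(aZ).
\end{aligned}
$$

**Step 3. The remainders.** By (3) and (4), the functions $(D+\Lambda)W$, $ZZ_x$ and $aZ$ are bounded in $H^{1/2}$. Hence $|R|\lesssim\varepsilon+\delta$.

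Let $0<\theta\le\frac14$. The constants below do not depend on $\theta$. Write $4bZ=u(uZ)+v(vZ)$. Applying Lemma 1 with $s=\frac12$, and again with $s=\frac12-\theta$ where there is a second product, gives
$$\|aW\|_{1/2-2\theta}+\|bZ\|_{1/2-2\theta}+\|aP_-(aZ)\|_{1/2-2\theta}\lesssim\theta^{-1}\|W\|_{1/2}.$$
In $Q$ these functions are paired with $W_x$ or $Z_x$, whose $H^{-1/2+2\theta}$ norms are at most
$$\|W\|_{1/2+2\theta}\le\|W\|_{1/2}^{1-2\theta}\|W\|_{3/2}^{2\theta}\lesssim\|W\|_{1/2}^{1-2\theta}.$$
By (7), we conclude that for almost every $t$,

$$
\mathcal N'\lesssim\theta^{-1}\mathcal N^{1-\theta}+\varepsilon+\delta\qquad\text{for all }\theta\in(0,\tfrac14]. \tag{10}
$$

**Step 4. Integration.** Let $\mu\in(0,2]$ satisfy $\mu\ge\varepsilon+\delta$. By (4) and (7), we can fix $A=A(M,T)$ such that $y=(\mathcal N+\mu)/A$ takes values in $(0,e^{-4}]$. Then (10) gives $y'\lesssim\theta^{-1}y^{1-\theta}$.

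At each time choose $\theta=1/\log(1/y)\le\frac14$. Then $y^{-\theta}=e$, so
$$y'\le C_1\,y\log(1/y),\qquad\text{that is,}\qquad\big(\log\log(1/y)\big)'\ge-C_1 .$$
Since $y(0)=\mu/A$, integration gives $y(t)\le(\mu/A)^{\exp(-C_1T)}$ on $[0,T]$. Finally,
$$\|u-v\|_0\le\|W\|_1\le\|W\|_{1/2}^{1/2}\|W\|_{3/2}^{1/2}\lesssim y^{1/4}\lesssim\mu^\gamma,\qquad\gamma=\tfrac14e^{-C_1T}.$$
Take $\mu=\varepsilon+\delta$ if this is positive, and let $\mu\to0$ otherwise. ∎

## 4. The viscous solutions

The energy is
$$E(f)=\frac12\|D^{1/2}f\|_0^2-\frac16\int f^3 .$$

**Lemma 3.** *For $\varepsilon>0$ and real $u_0\in H^{1/2}$, equation (1) has a unique solution $u^\varepsilon\in C([0,\infty);H^{1/2})$ with datum $u_0$. It satisfies*

$$
\|u^\varepsilon(t)\|_0\le\|u_0\|_0,\qquad E(u^\varepsilon(t))\le E(u_0)+C\varepsilon t, \tag{11}
$$

*where $C$ depends only on $\|u_0\|_0$. Moreover, $\|u^\varepsilon(t)\|_{1/2}\le M$ for $0<\varepsilon\le1$ and $0\le t\le T$, where $M$ depends only on $T$ and $\|u_0\|_{1/2}$.*

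*Proof.* The local theory is the usual parabolic one. The multiplier $S(t)$ with symbol $e^{-t(\varepsilon\xi^2+i\xi|\xi|)}$ satisfies
$$\|S(t)\partial_xf\|_{s+\sigma}\le C_\varepsilon\,t^{-(1+\sigma)/2}\|f\|_s\qquad(0<t\le1,\ 0\le\sigma<1),$$
and this singularity is integrable in time. Take $s=0$ and $\sigma=\frac12$, and use $\|fg\|_0\lesssim\|f\|_{1/2}\|g\|_{1/2}$. The contraction principle, applied to Duhamel's formula, gives a unique solution in $C([0,\tau];H^{1/2})$, with $\tau$ depending only on $\varepsilon$ and an upper bound for $\|u_0\|_{1/2}$. Taking $\sigma=\frac34$ shows that the solution is continuous into $H^{3/4}$ for $t>0$. Iteration with (3) gives the same for every $H^s$.

We may therefore integrate by parts for $t>0$. Writing $u=u^\varepsilon$, we find
$$\frac d{dt}\|u\|_0^2=-2\varepsilon\|u_x\|_0^2,$$
$$\frac d{dt}E(u)=\varepsilon\int u_{xx}\big(Du-\tfrac12u^2\big)=\varepsilon\Big(\int uu_x^2-\|D^{3/2}u\|_0^2\Big).$$
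The first identity gives the $L^2$ bound. By (2) and interpolation,
$$\Big|\int uu_x^2\Big|\lesssim\|u\|_0\|u\|_{5/4}^2\lesssim\|u_0\|_0^{4/3}\big(\|u_0\|_0+\|D^{3/2}u\|_0\big)^{5/3}.$$
Since $5/3<2$, Young's inequality gives $\frac d{dt}E(u)\le C\varepsilon$. This proves (11) on the interval of existence.

Finally, (2) implies
$$\|f\|_{1/2}^2\le\|f\|_0^2+2E(f)+C\|f\|_0^2\|f\|_{1/2}.$$
Together with (11), this bounds the $H^{1/2}$ norm on bounded time intervals, uniformly for $\varepsilon\le1$. In particular the solution is global. ∎

## 5. Proof of the theorem

**Existence, uniqueness and the rate.** Fix $T>0$. By Lemma 3 and Proposition 2, the family $(u^\varepsilon)_{0<\varepsilon\le1}$ is bounded in $C([0,T];H^{1/2})$ and is Cauchy in $C([0,T];L^2)$ as $\varepsilon\to0$. Its limit $u$ is bounded in $H^{1/2}$, and $(u^\varepsilon)^2\to u^2$ in $C([0,T];L^1)$. So $u$ is a weak solution of BO with datum $u_0$.

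Proposition 2 with $\varepsilon=\delta=0$ shows that $u$ is the only such solution. With $\delta=0$ it gives (c). Since $T$ is arbitrary, $u$ is defined for all $t\ge0$. BO is invariant under $(t,x)\mapsto(-t,-x)$, so every statement about $u$ for positive times has a counterpart for negative times. This proves (a).

**Conservation of energy and continuity.** Suppose that real functions $f_n$ are bounded in $H^{1/2}$ and converge to $f$ in $L^2$. Then they converge weakly in $H^{1/2}$ and, by (2), strongly in $L^2\cap L^4\subset L^3$. Hence

$$
E(f_n)-E(f)=\tfrac12\|D^{1/2}(f_n-f)\|_0^2+o(1). \tag{12}
$$

Apply this to $f_n=u^{1/n}(t)$. By (11), we get $E(u(t))\le E(u(0))$. Since $u_0$ was arbitrary and weak solutions are unique, this inequality holds for every weak solution of BO. Applying it to the weak solution $(\tau,x)\mapsto u(t-\tau,-x)$ on $[0,t]$ gives the reverse inequality. Thus
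$$E(u(t))=E(u_0)\qquad\text{for all }t.$$
If $t_n\to t$, then (12) with $f_n=u(t_n)$ shows that $u(t_n)\to u(t)$ in $H^{1/2}$. Therefore $u\in C(\mathbb R;H^{1/2})$.

**Strong convergence.** Suppose that (b) fails. Then there are $\varepsilon_n\to0$ and $t_n\to t$ in $[0,T]$ such that $\|u^{\varepsilon_n}(t_n)-u(t_n)\|_{1/2}$ stays bounded away from zero.

The functions $f_n=u^{\varepsilon_n}(t_n)$ are bounded in $H^{1/2}$ and converge to $u(t)$ in $L^2$. By (11),
$$\limsup_{n\to\infty}E(f_n)\le E(u_0)=E(u(t)).$$
By (12), $f_n\to u(t)$ in $H^{1/2}$. Since also $u(t_n)\to u(t)$ in $H^{1/2}$, this is a contradiction. The theorem is proved. ∎
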